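\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\AA{\mathbb A}\def\YY{\mathbb Y}\def\TT{\mathbb T}
\def\fP{\mathfrak P}\def\fX{\mathfrak X}
\def\bx{\mathbf x}\def\by{\mathbf y}\def\hy{\widehat y}\def\hby{\widehat{\mathbf y}}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The range of the Fock--Goncharov pairing]{Tropical friezes and cluster-additive
functions beyond finite type: the range of the Fock--Goncharov pairing}
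\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, de St.~Germain and Lu proved Ringel's conjecture on cluster-additive functions for Cartan
matrices of finite type, and deduced explicit formulas for the Fock--Goncharov pairing. They
asked for which mutation matrices this pairing exists, in the sense that every choice of
admissible functions computes it. We answer this question for all skew-symmetrizable matrices.
For a connected matrix, the pairing exists if and only if the matrix is of finite or affine
type, comes from a surface or orbifold with boundary, or lies in one of seven exceptional
classes. For generalized Cartan matrices it therefore exists exactly in finite and affine type,
and we extend the decomposition of cluster-additive functions and the explicit formulas to this
whole range.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

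\section{Introduction}

Let $A=(a_{i,j})$ be an $r\times r$ symmetrizable generalized Cartan matrix, and put
$[a]_+=\max(a,0)$. A map $k:[1,r]\times\ZZ\to\ZZ$ is a \emph{cluster-additive function} for $A$ if
\[
k(i,m)+k(i,m+1)=\sum_{j>i}(-a_{j,i})[k(j,m)]_+ +\sum_{j<i}(-a_{j,i})[k(j,m+1)]_+ .
\]
A \emph{tropical frieze} for $A$ obeys the same recursion, except that $[\ ]_+$ is applied to
the whole right-hand side and not to the individual values.

Ringel \cite{Rin} conjectured that in types $ADE$ every cluster-additive function is a sum of
cluster-hammock functions. He proved this in type $A$, and Guo \cite{Guo} proved it in types
$ADE$. Cao, de St.~Germain and Lu \cite{CSL} identified tropical friezes and cluster-additive
functions with the tropical points of a dual pair of positive spaces in the sense of Fock and
Goncharov \cite{FG}. For every $A$ of finite type they obtained Ringel's decomposition
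\cite[Theorem D]{CSL}, and from it an explicit form of Fock--Goncharov duality
\cite[Theorem E]{CSL}. In particular, a tropical frieze $f$ for $A^T$ and a cluster-additive
function $k$ for $A$ have pairing
\begin{equation}\label{eq:finite}
\langle f,k\rangle=\sum f(i,m)\,[-k(i,m)]_+ ,
\end{equation}
where the sum runs over a fundamental domain for the periodicity of $f$ and $k$.

The pairing is obtained by evaluating a tropical point of one space on a function attached to a
tropical point of the other. In finite type one can use global monomials. In general
\cite{CSL} uses \emph{admissible functions}, which are not unique, and asks for which mutation
matrices the value is independent of all choices \cite[Question 5.1]{CSL}. Only finite type is
settled there.

We answer this question for all mutation matrices (Theorem A). For Cartan matrices the answer
shows that the duality of \cite[Theorem E]{CSL} extends to affine type and to no indefinite
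type. In affine type we prove the corresponding decomposition and formulas, each of which
acquires one term from the null root (Theorem B).

Earlier results on the pairing concern particular bases. Fei \cite{Fei} proved that the two
evaluations agree for generic bases in the skew-symmetric mutation-acyclic case. Cheung, Magee,
Mandel and Muller \cite{CMMM} proved that they agree for theta functions. Neither result
compares different admissible functions attached to the same tropical point. Such functions are
governed by dominance regions, which were computed in rank two by Rupel and Stella \cite{RuS}
and in affine type by Reading, Rupel and Stella \cite{RRS}. That pointed elements in rank two
can have larger supports than theta functions is visible in \cite{RuS}, and it underlies our
first obstruction.

Our positive results use the classification of dense $g$-vector fans, which Yurikusa
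\cite{Yur26} has recently completed. Density of this fan does not suffice, however. One needs
density in both tropical spaces of the dual pair, and the second condition excludes further
matrices.

\section{Main results}

\subsection{Admissible functions and Property $\fP$}
Let $B$ be an $r\times r$ \emph{mutation matrix}, that is, a skew-symmetrizable integer matrix.
Let $\{B_t\}_{t\in\TT_r}$ be the matrix pattern with $B_{t_0}=B$. We write $\AA_B$ for the
positive space of cluster variables of $B$ with trivial coefficients, and $\YY_B$ for that of
its $Y$-variables. The Fock--Goncharov dual pair is $(\AA_{B^T},\YY_B)$, with charts $\bx_t$ and
$\by_t$. A tropical point $\delta$ of $\AA_{B^T}$ or $\rho$ of $\YY_B$ has coordinate vectors
$\delta_t,\rho_t$. It defines a max-plus evaluation $\val_\delta$ or $\val_\rho$ on
subtraction-free functions.

\begin{definition}[\cite{CSL}]
Let $\delta\in\AA_{B^T}(\ZZ)$ and $\rho\in\YY_B(\ZZ)$. A function $x$ on $\AA_{B^T}$ is
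\emph{$\rho$-admissible}, and a function $y$ on $\YY_B$ is \emph{$\delta$-admissible}, if for
every $t$ they can be written as
\[
x=\bx_t^{-\rho_t}\Big(1+\sum_{u\neq0}\lambda_u\,\bx_t^{B_t^Tu}\Big),\qquad
y=\by_t^{-\delta_t}\Big(1+\sum_{u\ne0}\mu_u\,\by_t^{u}\Big),
\]
with finite sums over $u\in\ZZ_{\ge0}^r$ and coefficients in $\ZZ_{\geq 0}$.

The matrix $B$ has \emph{Property $\fP$} if such $x$ and $y$ exist for all $\delta$ and $\rho$,
and $\val_\delta(x)=\val_\rho(y)$ for every choice of them. The common value is then the
\emph{Fock--Goncharov pairing} $\langle\delta,\rho\rangle$.
\end{definition}

A real tropical point $\rho$ is \emph{optimized at $t$} if $\rho_t\le0$, and $\delta$ is
optimized at $t$ if $\delta_tB_t^T\le0$. A point is \emph{optimized} if it is optimized at some
$t$. The optimized integral points are the $g$-vectors of the global monomials.

\subsection{The matrices with Property $\fP$}
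Exceptional mutation classes are named as in \cite{FST1,FST2}.

\begin{thmA}
For any mutation matrix $B$, the following are equivalent.
\begin{enumerate}
\item $B$ has Property $\fP$.
\item The optimized points are dense both in $\AA_{B^T}(\RR)$ and in $\YY_B(\RR)$.
\item Every matrix mutation equivalent to $B$ satisfies $|b_{i,j}b_{j,i}|\le4$ for all $i,j$,
and each connected component of $B$ of size at least $2$ is mutation equivalent to a matrix with
no positive vector in its kernel.
\item Each connected component of $B$ is of finite or affine type, or comes from a surface or
orbifold with non-empty boundary, or is of one of the types
\[
E_6^{(1,1)},\quad E_7^{(1,1)},\quad E_8^{(1,1)},\quad F_4^{(*,+)},\quad F_4^{(*,*)},\quad
G_2^{(*,+)},\quad X_6 .
\]
\end{enumerate}
\end{thmA}

Thus, among connected mutation-finite matrices of size at least $3$, Property $\fP$ fails
exactly for closed surfaces and orbifolds, $X_7$ and $G_2^{(*,*)}$. For example it fails for the
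four-punctured sphere, although the $g$-vector fan is dense in that case.

\subsection{Cartan matrices: Ringel's decomposition and explicit formulas}\label{ss:cartan}
For a symmetrizable generalized Cartan matrix $A$, let $B=B_A$ have entries $a_{i,j}$ for $i<j$
and $-a_{i,j}$ for $i>j$. Mutating cyclically in the directions $1,\dots,r$ gives vertices
$t(i,m)$ with $t(1,0)=t_0$. Let $x(i,m)$ and $y(i,m)$ be the $i$-th variables of the two charts
at $t(i,m)$. By \cite[Theorem A]{CSL}, the formulas
\[
f(i,m)=\val_\delta\big(x(i,m)\big),\qquad k(i,m)=\val_\rho\big(y(i,m)\big)
\]
identify $\AA_{B^T}(\ZZ)$ with the tropical friezes for $A^T$, and $\YY_B(\ZZ)$ with the
cluster-additive functions for $A$. We write $\langle f,k\rangle=\langle\delta,\rho\rangle$.

Let $\fX$ be the set of cluster variables of $\AA_{B^T}$. Each $x\in\fX$ has a $g$-vector
$\rho(x)\in\YY_B(\ZZ)$ and a $d$-tropical point $d_x\in\AA_{B^T}(\ZZ)$. The latter takes the
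value $-1$ on $x$ and $0$ on the other variables of any cluster containing $x$. Let $h_x$ be the
cluster-additive function of $\rho(x)$. For $x=x(i,m)$ this is the cluster-hammock function
$h_{(i,m)}$. When the pairing exists, we extend $f$ and $k$ to $\fX$ by
\[
f(x)=\val_\delta(x),\qquad k(x)=\langle d_x,\rho\rangle .
\]
At $x=x(i,m)$ these are $f(i,m)$ and $k(i,m)$. In affine type all but finitely many cluster
variables are of this form.

If $A$ is indecomposable of affine type, let $\eta$ be the primitive positive integer vector
with $\eta^TA=0$. Then $k_\infty(i,m)=\eta_i$ is cluster-additive. Let $\rho_\infty$ be its
tropical point.

\begin{thmB}
Let $A$ be a symmetrizable generalized Cartan matrix and let $B=B_A$.
\begin{enumerate}
\item $B$ has Property $\fP$ if and only if every indecomposable block of $A$ is of finite or
affine type. Otherwise there are $\delta$, $\rho$ and two $\rho$-admissible functions on which
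$\val_\delta$ takes different values.
\end{enumerate}
Now let $A$ be indecomposable of affine type, and let $f,k$ correspond to $\delta,\rho$.
\begin{enumerate}\setcounter{enumi}{1}
\item The $x\in\fX$ with $k(x)<0$ lie in one cluster, and there is $m(k)\in\ZZ_{\ge0}$ with
\[
k=\sum_{x\in\fX}[-k(x)]_+\,h_x+m(k)\,k_\infty .
\]
\item The Fock--Goncharov pairing is
\[
\langle f,k\rangle=\sum_{x\in\fX}f(x)\,[-k(x)]_+
+m(k)\,\max_{n\in\ZZ}\Big(-\sum_{i=1}^r\Big(\eta_i+\sum_{j<i}a_{j,i}\eta_j\Big)f(i,n)\Big),
\]
and the maximum is attained for all large $n$.
\item If $x_\infty$ is $\rho_\infty$-admissible, then
$x_\infty^{m(k)}\prod_{x\in\fX}x^{[-k(x)]_+}$ is $\rho$-admissible. Next, let $n_z$ and $n$ be
the coefficients given by (2) for the point $\delta_{t_0}B^T$ of $\YY_{B^T}$, where $z$ runs over
the cluster variables of $\AA_B$. Let $F_z$ be the $F$-polynomial of $z$, and $F_\infty$ that of
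the theta function of the null direction. Then
\[
\by_{t_0}^{-\delta_{t_0}}\,F_\infty(\by_{t_0})^{n}\prod_zF_z(\by_{t_0})^{n_z}
\]
is $\delta$-admissible.
\end{enumerate}
\end{thmB}

In finite type the terms involving the null root are absent, and (2)--(4) become Ringel's
decomposition, formula \eqref{eq:finite}, and the two product formulas of
\cite[Theorem E]{CSL}. For a single slice of $k$, the existence of an expansion as in (2) is due
to Reading and Stella \cite{RSt}. We derive it from the pairing, which also identifies its
coefficients.

\subsection{Notation}
We write $\delta_t\cdot\rho_t$ for the standard scalar product. A vector is \emph{positive} if
all its entries are. The matrices $B$ and $B^T$ have positive kernel vectors simultaneously,
because $-B^T$ is conjugate to $B$ by a positive diagonal matrix. For a map $g$ on
$[1,r]\times\ZZ$, its $n$-th \emph{slice} is the column vector $g_n=(g(1,n),\dots,g(r,n))^T$.

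\section{Optimized points and the Fock--Goncharov pairing}

\subsection{Preliminaries}
For a mutation matrix $C=(c_{i,j})$, mutation in direction $l$ acts on the coordinates of
$\omega\in\YY_C(\RR)$ by
\begin{equation}\label{eq:mut}
\omega'_l=-\omega_l,\qquad
\omega'_i=\omega_i+[c_{l,i}]_+\omega_l-c_{l,i}[\omega_l]_+\quad(i\neq l).
\end{equation}
Let $\Omega_C\subset\YY_C(\RR)$ be the set of optimized points. It is the support of the
$g$-vector fan of $\AA_{C^T}$. The ensemble map $\AA_C(\RR)\to\YY_C(\RR)$ is
$\delta_t\mapsto\delta_tC_t$ in every chart \cite[\S3.5]{CSL}. Its image $V_C$ is therefore the
row space of $C_t$ in every chart. We use four known facts.

\smallskip
(F1) \cite[\S\S4.2, 4.4, 5.1]{CSL} If $x$ is $\rho$-admissible, then
$\val_\delta(x)\ge-\delta_t\cdot\rho_t$ for all real $\delta$ and all $t$, with equality when
$\delta$ is optimized at $t$. The same holds with the two spaces exchanged. If an integral point
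$\rho$, respectively $\delta$, is optimized at $t$, then $\bx_t^{-\rho_t}$, respectively
$\by_t^{-\delta_t}$, is admissible for it.

\smallskip
(F2) \cite[\S\S4.3, 4.6]{CSL}, \cite[Theorem 7.5]{GHKK} Give $C$ principal coefficients. Write
$\bx_t$ for the extended cluster, and $\hby_t$ for the monomials given by the columns of the
extended matrix. The $\hby_t$ are algebraically independent and form a $Y$-pattern for $C$. An
element is \emph{admissible} if it equals $\bx_t^{-\tilde\rho_t}F_t(\hby_t)$ for every $t$, where
$\tilde\rho$ is an extended tropical point and $F_t$ is a polynomial with non-negative integer
coefficients and constant term $1$. Setting the frozen variables to $1$ then gives an admissible
function on $\AA_C$. The theta functions that are Laurent polynomials are admissible and include
the extended cluster monomials. A product of such theta functions is a finite sum of them.

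\smallskip
(F3) \cite[Proposition 8.25]{GHKK}, \cite[\S4.6]{CSL} If the $g$-vector fan lies in no
half-space, then all theta functions are Laurent polynomials. Hence admissible functions exist
for all $\delta$ and $\rho$ when $\Omega_B$ and $\Omega_{B^T}$ are dense.

\smallskip
(F4) (The enough $g$-pairs property \cite{CL}.) If $\omega\in\Omega_C$ and $I\subset[1,r]$, then
the restriction of $\omega_{t_0}$ to $I$ is optimized for the principal submatrix $C_I$.

\subsection{A sufficient condition}
\begin{definition}
A mutation matrix $C$ is \emph{dense} if $\Omega_C$ is dense in $\YY_C(\RR)$ and
$\Omega_C\cap V_C$ is dense in $V_C$.
\end{definition}

The second condition says that the optimized points of $\AA_C(\RR)$ are dense. Density is
preserved by mutations and direct sums. It is also preserved by \emph{rescaling}, that is,
conjugation by a positive diagonal matrix, since this only rescales the coordinates in
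\eqref{eq:mut}. So it depends only on the mutation class of the diagram of $C$.

\begin{proposition}\label{p:suff}
If $B$ and $B^T$ are dense, then $B$ has Property $\fP$.
\end{proposition}

\begin{proof}
Admissible functions exist by (F3). Let $x$ be $\rho$-admissible. The function
$\delta\mapsto\val_\delta(x)$ on $\AA_{B^T}(\RR)$ is continuous, and convex in the chart $t_0$.
By (F1), its values on a dense set do not depend on $x$. So it is a function $L(\delta,\rho)$ of
$\delta$ and $\rho$ alone. As $x^n$ is $n\rho$-admissible, $L$ extends by homogeneity to rational
$\rho$. In the same way, $R(\delta,\rho)=\val_\rho(y)$ is well defined for rational $\delta$ and
real $\rho$, and is continuous in $\rho$.

By (F1), $L=R$ at rational points whenever $\delta$ or $\rho$ is optimized. Fix a rational
$\rho$, and choose rational optimized points $\rho^{(n)}\to\rho$. For rational $\delta$,
\[
R(\delta,\rho)=\lim_nR(\delta,\rho^{(n)})=\lim_nL(\delta,\rho^{(n)}).
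\]
Hence $R(\,\cdot\,,\rho)$ is a real-valued convex function on $\QQ^r$. Such a function is bounded
above on each cube, so it is continuous. It agrees with the continuous function
$L(\,\cdot\,,\rho)$ at the rational optimized points, which are dense. Thus $L=R$ at all
rational points.
\end{proof}

\section{Two obstructions}

\subsection{An edge of weight at least five}
\begin{lemma}\label{l:cone}
Suppose that $c_{1,2}=\beta>0$, $c_{2,1}=-\gamma<0$ and $\beta\gamma\ge5$. Put
$Q(\omega)=\beta\omega_1^2+\beta\gamma\omega_1\omega_2+\gamma\omega_2^2$. Then no point of
$\Omega_C$ has its first two coordinates at $t_0$ in the non-empty open cone
\[
\mathcal I=\{(\omega_1,\omega_2):\ \omega_1<0<\omega_2,\ Q(\omega)<0\}.
\]
\end{lemma}

\begin{proof}
By (F4) we may assume $r=2$; the reduction to rank two is as in \cite{Yur21}. On $\mathcal I$,
the sign of $\omega_1$ is opposite to that of $c_{1,2}$, and the sign of $\omega_2$ is opposite
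to that of $c_{2,1}$. Under this sign condition the two mutations send $\omega$ to
$(-\omega_1,\omega_2+\beta\omega_1)$ and $(\omega_1+\gamma\omega_2,-\omega_2)$. Both maps
preserve $Q$, and $Q<0$ forces the two coordinates to have opposite signs. So each mutation
reverses all four signs, and the sign condition persists. In particular one coordinate is
positive in every chart.
\end{proof}

\begin{proposition}\label{p:wild}
Suppose that a matrix mutation equivalent to $B$ has $|b_{i,j}b_{j,i}|\ge5$ for some $i,j$. Then
$\Omega_B$ is not dense. Moreover there are $\delta$, $\rho$ and two $\rho$-admissible functions
on $\AA_{B^T}$ on which $\val_\delta$ takes different values.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{l:cone}. For the second, put $C=B^T$. After moving $t_0$
and renumbering, we may assume that $C$ is as in Lemma \ref{l:cone}. Mutating at $1$ and
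exchanging the indices $1,2$ exchanges $\beta$ and $\gamma$, so we may also assume
$\beta\le\gamma$. Put $a=1$ if $\beta\ge2$, and $a=2$ if $\beta=1$. In both cases
\begin{equation}\label{eq:a}
\frac1{a\beta}+\frac a\gamma<1,
\end{equation}
which says that $(-a,1)\in\mathcal I$. We work with principal coefficients at $t_0$ and omit the
subscript $t_0$.

\smallskip
\emph{Step 1: a theta function whose Newton polygon is a triangle.}
Let $x_1',x_2'$ be the variables obtained by mutating the initial seed at $1$ and at $2$. Then
\[
x_1'(x_2')^a=\bx^g(1+\hy_1)(1+\hy_2)^a,
\]
where $g_1=-1$, $g_2=\gamma-a>0$, and $g_j=[-c_{j,1}]_++a[-c_{j,2}]_+$ for $3\le j\le r$. By (F2)
this product is a sum of admissible theta functions, each with non-negative coefficients. The
one that contains the monomial $\bx^g$ has the form
\[
z=\bx^g\big(P_0(\hy_2)+\hy_1P_1(\hy_2)\big),
\]
where $P_0(0)=1$ and the polynomials $P_0,P_1$ have degree at most $a$.

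Let $\bar\bx$ and $\bar y_i$ be the cluster and the $\hy$-variables after mutation at $2$. Since
$g_2>0$, the exchange relation gives $\bx^g=\bar\bx^{\bar g}(1+\bar y_2)^{g_2}$, where $-\bar g$
is the tropical mutation of $-g$. Also $\hy_2=1/\bar y_2$, and $\hy_1$ is $\bar y_1$ times a
rational function of $\bar y_2$. As $z$ is admissible, $z/\bar\bx^{\bar g}$ is a polynomial in
the $\bar y_i$. Its part of degree zero in $\bar y_1$ is $(1+\bar y_2)^{g_2}P_0(1/\bar y_2)$.
Hence $P_0=1$.

The coefficient of $x_1^{-1}$ in $z$ is a monomial times $1+P_1(0)\hy_1$. It is divisible by
$1+\hy_1$, because $z$ is Laurent after mutation at $1$. So $P_1(0)=1$. The coefficient of
$x_2^{-a}$ is a monomial times $P_1(\hy_2)$, and it is likewise divisible by $(1+\hy_2)^a$.
Therefore
\begin{equation}\label{eq:z}
z=\bx^gF(\hby),\qquad F=1+y_1(1+y_2)^a .
\end{equation}

\smallskip
\emph{Step 2: a cluster monomial just outside the triangle.}
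Since $\mathcal I$ is an open cone containing $(-a,1)$, there is $\kappa>0$ such that
$|\omega_1+a\omega_2|\ge\kappa\omega_2$ whenever $\omega_2>0$ and
$(\omega_1,\omega_2)\notin\mathcal I$. By \eqref{eq:a} we can choose rational numbers $s$ and
$\epsilon$ with
\[
\frac1{a\beta}<s<1-\frac a\gamma,\qquad
0<\epsilon\le\min\big(\kappa s,\ \kappa(1-s),\ a(1-s)\big).
\]
Put $(n_1,n_2)=(s,as+\epsilon)$. For every $(\omega_1,\omega_2)\notin\mathcal I$,
\begin{equation}\label{eq:ineq}
n_1\omega_1+n_2\omega_2=s(\omega_1+a\omega_2)+\epsilon\omega_2\le[\omega_1+a\omega_2]_+ .
\end{equation}
This is clear if $\omega_2\le0$. If $\omega_2>0$, it follows from
$\epsilon\omega_2\le\min(s,1-s)\,|\omega_1+a\omega_2|$.

Choose $N\geq1$ with $Nn_1,Nn_2\in\ZZ$, and put $w=\bx^{Ng}\hy_1^{Nn_1}\hy_2^{Nn_2}$. The
exponents of $x_1$ and $x_2$ in $w$ are $N(\beta n_2-1)>0$ and $N(\gamma-a-\gamma s)>0$. For
$3\le j\le r$ the exponent of $x_j$ is $N(g_j+n_1c_{j,1}+n_2c_{j,2})$. It is non-negative because
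$0\le n_1\le1$ and $0\le n_2\le a$. So $w$ is an extended cluster monomial, and is admissible.

\smallskip
\emph{Step 3: $z^N+w$ is admissible for the same tropical point as $z^N$.}
Fix $t$. Write $z^N=\bx_t^uF_t(\hby_t)$ and $w=\bx_t^{u'}F'_t(\hby_t)$ as in (F2). The two
tropical points differ at $t_0$, so $u\ne u'$. The quotient
\[
w/z^N=\hy_1^{Nn_1}\hy_2^{Nn_2}/F(\hby)^N
\]
is a subtraction-free function of $\hby$, hence of $\hby_t$. So the monomial $\bx_t^{u'-u}$ is a
rational function of $\hby_t$. Comparing leading terms shows that it equals $\hby_t^v$ for some
non-zero $v\in\ZZ^r$.

Let $\omega$ be the tropical point of the $Y$-pattern $\{\hby_t\}$ whose coordinate vector at
$t$ is minus the $i$-th unit vector. It takes the value $0$ on $F_t(\hby_t)$ and on
$F_t'(\hby_t)$. It is optimized, so its coordinates $(\omega_1,\omega_2)$ at $t_0$ lie outside
$\mathcal I$ by Lemma \ref{l:cone}. By \eqref{eq:z} and \eqref{eq:ineq},
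\[
-v_i=\val_\omega(w/z^N)\le N\big(n_1\omega_1+n_2\omega_2-[\omega_1+a\omega_2]_+\big)\le0 .
\]
Thus $v\ge0$, and $z^N+w=\bx_t^u\big(F_t(\hby_t)+\hby_t^vF'_t(\hby_t)\big)$ has the required
form.

\smallskip
\emph{Step 4: the evaluations differ.}
Set the frozen variables to $1$. Then $z^N$ and $z^N+w$ become $\rho$-admissible for the same
$\rho$. Let $\delta_{t_0}=(\gamma,a\beta,0,\dots,0)$. Then $\val_\delta(\hy_1)=-a\beta\gamma$ and
$\val_\delta(\hy_2)=\beta\gamma$, so $\val_\delta F(\hby)=0$. It follows that
\[
\val_\delta(z^N+w)=\val_\delta(z^N)+N\beta\gamma\epsilon>\val_\delta(z^N).\qedhere
\]
\end{proof}

For example, let $\beta=\gamma=3$, $r=2$ and $z=(1+x_1^3+x_2^3)/(x_1x_2)$. The functions $z^3$
and $z^3+x_1^3x_2^3$ are admissible for the same point. At $\delta_{t_0}=(1,1)$ they evaluate to
$3$ and $6$.

\subsection{Positive kernel vectors}
\begin{proposition}\label{p:kernel}
Let $I$ be a connected component of $B$ with $|I|\ge2$. Suppose that $(B_t)_I$ has a positive
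kernel vector for every $t$. Then $B$ does not have Property $\fP$, and the optimized points of
$\AA_{B^T}(\RR)$ are not dense.
\end{proposition}

\begin{proof}
If $\delta_tB_t^T\le0$, then pairing with a positive kernel vector of $(B_t)_I^T$ shows that the
$I$-coordinates of $\delta_tB_t^T$ vanish. By \eqref{eq:mut} they then vanish at $t_0$ as well.
So all optimized points lie in a proper subspace.

Suppose that $B$ has Property $\fP$. Let $\rho\ne0$ be the image under the ensemble map of an
integral point of $\AA_B$ supported on $I$. For each $t$ we have $-\rho_t^T=B_t^Tv_t$ for some
integer vector $v_t$ supported on $I$. Let $x$ be $\rho$-admissible. Its exponents at $t$ have
the form $B_t^T(v_t+u)$ with $u\ge0$. Adding a large multiple of a positive integer kernel vector
of $(B_t)^T_I$ makes $v_t+u$ non-negative and non-zero, and does not change the exponent. Hence
both $1$ and $1+x$ are $0$-admissible.

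Choose $\delta$ with $\delta_{t_0}\cdot\rho_{t_0}<0$. By (F1),
$\val_\delta(1+x)>0=\val_\delta(1)$, which contradicts Property $\fP$.
\end{proof}

\section{Finite mutation type: proof of Theorem A}

\subsection{Known classifications}
\begin{theorem}[\cite{FST1,FST2,FST3}]\label{t:fst}
Let $C$ be connected, and suppose that $|c_{i,j}c_{j,i}|\le4$ throughout its mutation class. Then
$C$ is in the list of Theorem A(4), or comes from a closed surface or orbifold, or is of type
$X_7$ or $G_2^{(*,*)}$.
\end{theorem}

\begin{theorem}\label{t:gdense}
If $C$ is in the list of Theorem A(4), then $\Omega_C$ is dense in $\YY_C(\RR)$.
\end{theorem}

In finite type the fan is complete. The affine case of Theorem \ref{t:gdense} is in \cite{RSp},
surfaces and orbifolds are in \cite{Yur20,Yur24}, the types $E_n^{(1,1)}$ are in \cite{PY}, and
the remaining four types are in the preprint \cite{Yur26}.

We also use the unfoldings of \cite{FST2,FST3}. Let $C$ be the quotient of an unfolding
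$\tilde C$ by a group $G$ permuting its indices. Each mutation of $C$ is a product of commuting
mutations of $\tilde C$ along a $G$-orbit. Hence
\begin{equation}\label{eq:fold}
\YY_C(\RR)=\YY_{\tilde C}(\RR)^G,\qquad V_C=V_{\tilde C}^G,\qquad
\Omega_C\subset\Omega_{\tilde C}.
\end{equation}
Up to rescaling, the matrix of an orbifold is such a quotient. One replaces each orbifold point
by a puncture, and each pending arc by the two tagged arcs in a once-punctured monogon. The group
$G$ exchanges the two arcs of each pair.

\subsection{The excluded classes}
\begin{lemma}\label{l:bad}
If $C$ comes from a closed surface or orbifold, or is of type $X_7$ or $G_2^{(*,*)}$, then every
$C_t$ has a positive kernel vector.
\end{lemma}

\begin{proof}
For a closed surface, $C_t$ is the matrix of an ideal triangulation. Give weight $1$ to the loop
and to the radius of each self-folded triangle, and weight $2$ to all other arcs. A radius has
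the same row and column as its loop. So each side of a triangle that is not self-folded carries
total weight $2$. Such a triangle contributes $2-2=0$ to the entry of each of its sides, and the
weight vector lies in the kernel.

Averaging over $G$ shows that quotients inherit the property. This covers closed orbifolds. It
also covers $G_2^{(*,*)}$, whose diagram is the quotient by $\ZZ/3$ of a quiver of the
four-punctured sphere \cite{FST2}.

The class $X_7$ consists of two quivers \cite{DO}. The first is the union of three triangles
$z\to a_i\rightrightarrows b_i\to z$. Give weight $2$ to $z$ and weight $1$ to the other
vertices. The second is its mutation at $z$. There each vertex has as many incoming as outgoing
arrows, so one can give all vertices weight $1$.
\end{proof}

\subsection{Density in the image of the ensemble map}
By Theorem \ref{t:gdense}, to prove that a matrix in the list is dense we need only show that
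$\Omega_C\cap V_C$ is dense in $V_C$.

\begin{lemma}\label{l:affine}
Matrices of finite type, affine type or type $X_6$ are dense.
\end{lemma}

\begin{proof}
In finite type every point is optimized. In affine type, choose $C$ acyclic. The complement of
$\Omega_C$ lies in the hyperplane orthogonal to a positive vector, the null root \cite{RSp}. The
row of a source is non-zero and has entries of one sign. So this hyperplane does not contain
$V_C$.

The quiver $X_6$ consists of two triangles $z\to a_i\rightrightarrows b_i\to z$ and a leaf
attached to $z$. A kernel vector vanishes at $z$, by the row of the leaf. It then vanishes at
each $a_i$ and $b_i$, and finally at the leaf. Hence $V_C=\YY_C(\RR)$.
\end{proof}

\begin{lemma}\label{l:orb}
The matrix $C$ of a connected surface or orbifold $\mathcal O$ with non-empty boundary is dense.
\end{lemma}

\begin{proof}
A disc with at most one puncture or orbifold point is of finite type, so we exclude it.

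We first remove the punctures. Choose a triangulation in which each puncture lies in a
self-folded triangle. The two arcs at a puncture have equal columns, so $V_C$ is fixed pointwise
by the exchange of these arcs. The quotient by these exchanges is a matrix of the orbifold in
which all punctures have become orbifold points. By \eqref{eq:fold} it has the same $V_C$, and
its optimized points are optimized for $C$. So we may assume that $\mathcal O$ has no punctures.

On each boundary component with an even number of marked points, choose an arc that cuts off a
triangle with two boundary sides. Complete these arcs to a triangulation, and let $I$ be the set
of the other arcs. Then $C_I$ is a matrix of the orbifold $\mathcal O'$ obtained by removing the
triangles, and each boundary component of $\mathcal O'$ has an odd number of marked points.

The corank of the matrix of a surface is the number of punctures plus the number of boundary
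components with an even number of marked points \cite[Theorem 14.3]{FoST}. So the kernel of the
unfolding of $C_I$ is spanned by the differences of the paired arcs. It contains no non-zero
$G$-invariant vector, and therefore $C_I$ is invertible. Consequently the restriction map
$V_C\to\RR^I$ is surjective. By Theorem \ref{t:gdense} for $\mathcal O'$, the rational
$\omega\in V_C$ with optimized restriction are dense in $V_C$.

It remains to show that such an $\omega$ is optimized. We may assume that it is integral.
Integral tropical points are the shear coordinates of laminations. A lamination is optimized
exactly when it contains no closed curve and no curve joining two orbifold points
\cite{FST3,Yur20,Yur24}. A curve of either kind can be drawn disjoint from the removed triangles.
It would therefore survive in the lamination induced on $\mathcal O'$, whose shear coordinates
are the restriction of $\omega$. As the restriction is optimized, there is no such curve.
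\end{proof}

\begin{lemma}\label{l:ell}
Matrices of types $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, $F_4^{(*,+)}$, $F_4^{(*,*)}$ and
$G_2^{(*,+)}$ are dense.
\end{lemma}

\begin{proof}
Let $\mathbb X$ be the complex weighted projective line of weight type $(3,3,3)$, $(2,4,4)$ or
$(2,3,6)$. Its squid tilting sheaf has a matrix $\tilde C$ of type $E_6^{(1,1)}$, $E_7^{(1,1)}$
or $E_8^{(1,1)}$ \cite{BG}. Up to rescaling, $C$ is the quotient of $\tilde C$ by a group $G$ of
automorphisms of $\mathbb X$ permuting the weighted points \cite{FST2}. The group is trivial for
the types $E$. For $F_4^{(*,+)}$ it is $\ZZ/2$ acting on $(2,4,4)$. For $F_4^{(*,*)}$ and
$G_2^{(*,+)}$ it is $\ZZ/2$ and $\ZZ/3$ acting on $(3,3,3)$. In all six cases $\dim V_C\ge4$.

Let $\mathcal C$ be the cluster category of $\mathbb X$, and let $\chi$ be the Euler form. Call
two objects \emph{compatible} if $\Ext^1_{\mathcal C}$ vanishes between them. We use the
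following facts.

\smallskip
(a) \cite{BKL,BG,DK} The indecomposable objects of $\mathcal C$ are the indecomposable sheaves,
and the shift is $\tau$. The cluster-tilting objects $T=\bigoplus T_i$ are the tilting sheaves,
and they are connected by mutations. In the chart of $T$ we identify a tropical point with minus
an index relative to $T$. The integral points of $\Omega_{\tilde C}$ then correspond to the rigid
objects.

(b) \cite{LM} Each indecomposable sheaf is semistable of some slope in $\QQ\cup\{\infty\}$. The
classes of the $\tau$-fixed sheaves span a lattice of rank $2$, on which $G$ acts trivially. If
$H$ is $\tau$-fixed and $H,X$ are indecomposable, then $\chi(H,X)=0$ if and only if they have the
same slope. If the slopes differ, $H$ and $X$ are not compatible.

(c) \cite{DF,Pla} Each index $\theta$ has a \emph{general object}, the cone of a general morphism
between objects of $\operatorname{add}T$. It does not depend on the chart, and its indecomposable
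summands are pairwise compatible. The algebra $\operatorname{End}_{\mathcal C}(T)$ is tame
\cite{GLS}. So by \cite[Theorem 3.8]{PY} the general object is $R\oplus H$, where $R$ is rigid
and $H$ is a sum of $\tau$-fixed indecomposables. Multiplying $\theta$ by $n$ replaces $R$ by
$R^n$.

\smallskip
Say that a rigid indecomposable $X$ \emph{occurs} in a rational index if it is a summand of the
general object of a positive multiple of that index.

\smallskip
\emph{Step 1: occurrence is an open condition.} This is a form of Asai's open neighbourhoods
\cite{Asa}; we give the short argument. Choose $T$ with $X=T_j[1]$, and let $I_j$ be the
corresponding injective $\operatorname{End}_{\mathcal C}(T)$-module. An object $Z$ is compatible
with $X$ exactly when $\Hom_{\mathcal C}(T,Z)$ has no non-zero map to $I_j$. We claim that $X$
occurs in $\theta$ if and only if
\begin{equation}\label{eq:star}
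\theta(\underline\dim\,L)<0\quad\text{for every non-zero submodule }L\subset I_j .
\end{equation}
Suppose that the general object of $\theta$ is $X\oplus Z$. Then $Z$ is compatible with $X$, so
$\ind Z$ is non-positive on each such $L$. Also $\ind X=-e_j$ is negative on each such $L$. This
gives \eqref{eq:star}.

Conversely, if \eqref{eq:star} holds, it also holds for $\theta'=\theta+\epsilon e_j$ with
$\epsilon>0$ small and rational. By Fei's theorem \cite{Fei}, for some $n\geq1$ the space of maps
from the general module of weight $n\theta'$ to $I_j$ has dimension
$\max_{L\subset I_j}n\theta'(\underline\dim\,L)=0$. So the general object $Z$ of $n\theta'$ is
compatible with $X$. Then $Z\oplus X^{n\epsilon}$ is the general object of $n\theta$ \cite{DF}.

\smallskip
\emph{Step 2: rigid points are dense in $V_C$.} Let $O\subset V_C$ be a non-empty open set. For
any object $Z$, the vector $\ind Z+\ind\tau Z$ is, up to sign, $\tilde C$ applied to
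$(\dim\Hom_{\mathcal C}(T_i,Z))_i$ \cite{Pal}. If $H$ is a sum of $\tau$-fixed sheaves of one
slope, this gives
\begin{equation}\label{eq:H}
\ind H=\pm\tfrac12\,\tilde C\,\big(|\chi(T_i,H)|\big)_i .
\end{equation}
By (b) and (c), the points with $R=0$ therefore lie in finitely many cones of dimension at most
$2$. So $O$ contains a rational point in which some rigid $X$ occurs. Let $q$ be the slope of
$X$. By Step 1 we may shrink $O$ so that $X$ occurs in all its rational points.

If such a point has $H\neq0$, then $H$ has slope $q$ by (b). Hence all summands of its general
object have slope $q$. Now pass to the chart of a $G$-invariant tilting bundle $T$ whose summands
have slopes less than $q$. A suitable twist of the canonical tilting bundle will do. An
indecomposable sheaf $Z$ whose slope exceeds those of all $T_i$ has $\Ext^1(T,Z)=0$. So it has a
resolution $0\to T'\to T''\to Z\to0$ in $\operatorname{add}T$, and its index is its class in
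$K_0(\mathbb X)$.

It follows that all rational points of $O$ with $H\ne0$ lie in the hyperplane
$\chi(H_q,\cdot)=0$, where $H_q$ is a $\tau$-fixed sheaf of slope $q$. By \eqref{eq:H} and
\eqref{eq:fold}, the subspace $V_C$ contains the class of a $\tau$-fixed sheaf of any
sufficiently large slope $q'\neq q$. By (b) this class is not in the hyperplane. So $O$ contains
a rational point with $H=0$.

\smallskip
\emph{Step 3: $G$-invariant rigid points lie in $\Omega_C$.} Suppose that the $G$-invariant index
$\theta$ has a rigid general object $R$. By Step 1, all indecomposable summands of $R$ occur in
every rational point near $\theta$. By Theorem \ref{t:gdense}, one of these points lies in
$\Omega_C$. Its general object belongs to $\operatorname{add}T'$, for a cluster-tilting object
$T'$ reached by mutations along $G$-orbits. Hence $R\in\operatorname{add}T'$, and the point
corresponding to $\theta$ lies in $\Omega_C$.
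\end{proof}

\subsection{Proof of Theorem A}
Assume (4). The list is closed under reversing all arrows of a diagram, so $B^T$ also satisfies
(4). By Lemmas \ref{l:affine}, \ref{l:orb} and \ref{l:ell}, both $B$ and $B^T$ are dense. This
gives (2), and it gives (1) by Proposition \ref{p:suff}. By Propositions \ref{p:wild} and
\ref{p:kernel}, each of (1) and (2) implies (3). Finally, (3) implies (4) by Theorem \ref{t:fst}
and Lemma \ref{l:bad}. \qed

\section{Cartan matrices: proof of Theorem B}

\subsection{The range}
If all blocks of $A$ are of finite or affine type, then $B=B_A$ has Property $\fP$ by Theorem A.
Otherwise $\Omega_B$ is not dense, because a connected acyclic matrix has a dense $g$-vector fan
only in finite and affine type \cite{Yur21}. So condition (3) of Theorem A fails. A connected
acyclic matrix of size at least $2$ has no positive kernel vector, as the row of a source shows.
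Hence Proposition \ref{p:wild} applies. This proves Theorem B(1).

\subsection{Decomposition of cluster-additive functions}
From now on $A$ is indecomposable of affine type. Let $U$ and $L$ be its strictly upper and lower
triangular parts. By \cite[\S\S6.2, 6.3]{CSL},
\begin{equation}\label{eq:slices}
\delta_{t(1,n)}=f_n^T,\qquad \rho_{t(1,n)}=k_n^T+[k_n]_+^TU,\qquad
\rho_{t(1,n+1)}=-k_n^T-[k_n]_+^TL ,
\end{equation}
and the slice $(h_x)_0$ is the denominator vector of $x$ at $t_0$. For $x,x'\in\fX$, the integer
$\val_{d_x}(x')$ is non-negative unless $x=x'$ \cite[\S3.3]{CSL}.

By \cite{RSt}, the denominator vectors of the cluster variables are pairwise distinct real roots
of the affine root system with null root $\eta$, and the $x(i,m)$ are pairwise distinct. Real
roots lie at bounded distance from the line $\RR\eta$. By \eqref{eq:slices}, it follows that
\begin{equation}\label{eq:limit}
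\text{the ray of $\rho(x)$ tends to the ray of $\rho_\infty$ along any sequence of distinct
$x\in\fX$.}
\end{equation}

For integral $\delta$, extend $\langle\delta,\cdot\rangle$ to real points by evaluating a
$\delta$-admissible function. The extension is continuous and positively homogeneous. By (F1) it
is linear on each cone of $\Omega_B$, and $\langle\delta,\rho(x)\rangle=f(x)$.

Given $\rho\in\YY_B(\ZZ)$, choose optimized points $\rho^{(n)}\to\rho$. Write
$\rho^{(n)}=\sum_{j=1}^ra_{n,j}\rho(x_{n,j})$, where $a_{n,j}\geq0$ and $x_{n,1},\dots,x_{n,r}$
form a cluster. This identity holds in every chart. Its terms are sign-coherent in each
coordinate \cite[Theorem 5.11]{GHKK}, so each term is bounded.

Pass to a subsequence along which every term converges, and along which, for each $j$, the
sequence $x_{n,j}$ is either constant or has no repetitions. Let $S$ be the set of constant
variables. It lies in one cluster. By \eqref{eq:limit}, the other terms tend to non-negative
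multiples of $\rho_\infty$. So there are real numbers $a_x,m\ge0$ such that
\begin{align}
\rho_t&=\sum_{x\in S}a_x\,\rho(x)_t+m\,(\rho_\infty)_t&&\text{for all }t,\label{eq:exp}\\
\langle\delta,\rho\rangle&=\sum_{x\in S}a_x\,f(x)+m\,\langle\delta,\rho_\infty\rangle
&&\text{for all integral }\delta .\label{eq:pair}
\end{align}
The terms of \eqref{eq:exp} are again sign-coherent in every chart.

If $x\in S$, then $k(x)=\lim\langle d_x,\rho^{(n)}\rangle=-a_x$. If $x\notin S$, then $x$ does
not belong to the $n$-th cluster for large $n$, so $k(x)\ge0$. Hence the coefficient of each
$x\in\fX$ is $[-k(x)]_+$.

The point $d_{x(i,l)}$ is the $g$-vector of $y(i,l)$ \cite[\S6.3]{CSL}. So pairing with it
evaluates a cluster-additive function at $(i,l)$. Taking these points for $\delta$ in
\eqref{eq:pair} gives
\[
k=\sum_x[-k(x)]_+h_x+mk_\infty .
\]
As $\eta$ is primitive, $m$ is an integer. This proves Theorem B(2).

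\subsection{The pairing via tropical friezes}
By \eqref{eq:pair}, it remains to compute $\langle\delta,\rho_\infty\rangle$. Put
$s_n=-Uf_n-Lf_{n+1}$, so that the frieze relation reads $f_n+f_{n+1}=[s_n]_+$. For any
cluster-additive function $k$, with tropical point $\rho$, put
$\pi_n(k)=-\delta_{t(1,n)}\cdot\rho_{t(1,n)}$. By \eqref{eq:slices},
\begin{equation}\label{eq:pi}
\pi_{n+1}(k)-\pi_n(k)=k_n^T[s_n]_+-[k_n]_+^Ts_n
=[k_n]_+^T[-s_n]_+-[-k_n]_+^T[s_n]_+ .
\end{equation}

For $k=k_\infty$ the right-hand side is $\eta^T[-s_n]_+\ge0$. So the integers $\pi_n(k_\infty)$
are non-decreasing. By (F1) they are bounded above by $\langle\delta,\rho_\infty\rangle$. Hence
there is $n_0$ such that, for $n\ge n_0$, the value $\pi_n(k_\infty)$ is constant and $s_n\ge0$.

Now take $k=h_{(1,N)}$ with $N>n_0$. Its slices before the $N$-th are non-negative. So
\eqref{eq:pi} gives $\pi_{n_0}(k)=\pi_N(k)=f(1,N)$. In other words,
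\[
\langle\delta,\rho(x(1,N))\rangle=-\delta_{t(1,n_0)}\cdot\rho(x(1,N))_{t(1,n_0)} .
\]
Normalize and let $N\to\infty$. By \eqref{eq:limit},
\[
\langle\delta,\rho_\infty\rangle=\pi_{n_0}(k_\infty)=\max_n\big(-(\eta^T+\eta^TU)f_n\big).
\]
This proves Theorem B(3).

\subsection{Admissible functions}
The first assertion of Theorem B(4) follows from \eqref{eq:exp}, by multiplying the admissible
expansions at each $t$.

For the second, note that $B^T$ is also of the form $B_{A'}$ with $A'$ affine, once the order of
the indices is reversed. So \eqref{eq:exp} applies to the point $\delta_{t_0}B^T$ of
$\YY_{B^T}$. Let $y$ be the function in the statement. Give $B$ principal coefficients
$\mathbf p$, and substitute $\hby_{t_0}$ for $\by_{t_0}$ in $y$. The result is
$\mathbf p^{-\delta_{t_0}}$ times the product of the theta functions attached to the terms of
\eqref{eq:exp}.

These terms are sign-coherent in every chart, and mutation in direction $l$ is linear on each of
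the half-spaces $\omega_l\ge0$ and $\omega_l\le0$. So the extended tropical points of the factors
add up to an extended tropical point. The product is admissible for this point, whose coordinate
vector at $t_0$ is $(\delta_{t_0}B^T,\delta_{t_0})$. By \cite[\S4.4]{CSL}, this is equivalent to
$y$ being $\delta$-admissible. \qed

\begin{remark}
For a matrix with Property $\fP$, every family of admissible functions gives the same pairing. In
particular it is the theta pairing of \cite{GHKK,CMMM}, whose symmetry is not used in our proofs.
For $A$ of indefinite type, Theorem B(1) shows that admissibility alone does not determine a
pairing. One can still define a pairing by choosing theta functions, but we do not give a formula
for it.
\end{remark}

\begin{thebibliography}{CMMM}

\bibitem[Asa]{Asa} S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups},
Adv. Math. 381 (2021).

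\bibitem[BG]{BG} M.~Barot, C.~Geiss, \emph{Tubular cluster algebras}, Math. Z. 271 (2012).

\bibitem[BKL]{BKL} M.~Barot, D.~Kussin, H.~Lenzing, \emph{The cluster category of a canonical
algebra}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[CL]{CL} P.~Cao, F.~Li, \emph{The enough $g$-pairs property and denominator vectors of
cluster algebras}, Math. Ann. 377 (2020).

\bibitem[CSL]{CSL} P.~Cao, A.~de St.~Germain, J.-H.~Lu, \emph{Tropical friezes and
cluster-additive functions via Fock--Goncharov duality and a conjecture of Ringel}, arXiv
preprint (2023).

\bibitem[CMMM]{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel, G.~Muller, \emph{Valuative independence
and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem[DK]{DK} R.~Dehy, B.~Keller, \emph{On the combinatorics of rigid objects in 2-Calabi--Yau
categories}, Int. Math. Res. Not. (2008).

\bibitem[DF]{DF} H.~Derksen, J.~Fei, \emph{General presentations of algebras}, Adv. Math. 278
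(2015).

\bibitem[DO]{DO} H.~Derksen, T.~Owen, \emph{New graphs of finite mutation type}, Electron. J.
Combin. 15 (2008).

\bibitem[Fei]{Fei} J.~Fei, \emph{Tropical $F$-polynomials and general presentations},
arXiv:1911.10513.

\bibitem[FST1]{FST1} A.~Felikson, M.~Shapiro, P.~Tumarkin, \emph{Skew-symmetric cluster algebras
of finite mutation type}, J. Eur. Math. Soc. 14 (2012).

\bibitem[FST2]{FST2} A.~Felikson, M.~Shapiro, P.~Tumarkin, \emph{Cluster algebras of finite
mutation type via unfoldings}, Int. Math. Res. Not. (2012).

\bibitem[FST3]{FST3} A.~Felikson, M.~Shapiro, P.~Tumarkin, \emph{Cluster algebras and
triangulated orbifolds}, Adv. Math. 231 (2012).

\bibitem[FG]{FG} V.~Fock, A.~Goncharov, \emph{Cluster ensembles, quantization and the
dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[FoST]{FoST} S.~Fomin, M.~Shapiro, D.~Thurston, \emph{Cluster algebras and triangulated
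surfaces I}, Acta Math. 201 (2008).

\bibitem[GLS]{GLS} C.~Geiss, D.~Labardini-Fragoso, J.~Schr\"oer, \emph{The representation type of
Jacobian algebras}, Adv. Math. 290 (2016).

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel, M.~Kontsevich, \emph{Canonical bases for
cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Guo]{Guo} L.~Guo, \emph{On tropical friezes associated with Dynkin diagrams}, Int. Math.
Res. Not. (2013).

\bibitem[LM]{LM} H.~Lenzing, H.~Meltzer, \emph{Sheaves on a weighted projective line of genus
one, and representations of a tubular algebra}, CMS Conf. Proc. 14 (1993).

\bibitem[Pal]{Pal} Y.~Palu, \emph{Cluster characters for 2-Calabi--Yau triangulated categories},
Ann. Inst. Fourier 58 (2008).

\bibitem[Pla]{Pla} P.-G.~Plamondon, \emph{Generic bases for cluster algebras from the cluster
category}, Int. Math. Res. Not. (2013).

\bibitem[PY]{PY} P.-G.~Plamondon, T.~Yurikusa, \emph{Tame algebras have dense $g$-vector fans},
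with an appendix by B.~Keller, arXiv:2007.04215.

\bibitem[RRS]{RRS} N.~Reading, D.~Rupel, S.~Stella, \emph{Dominance regions for affine cluster
algebras}, arXiv:2512.02218.

\bibitem[RSp]{RSp} N.~Reading, D.~Speyer, \emph{Cambrian frameworks for cluster algebras of
affine type}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[RSt]{RSt} N.~Reading, S.~Stella, \emph{An affine almost positive roots model}, J. Comb.
Algebra 4 (2020).

\bibitem[Rin]{Rin} C.~M.~Ringel, \emph{Cluster-additive functions on stable translation quivers},
J. Algebraic Combin. 36 (2012).

\bibitem[RuS]{RuS} D.~Rupel, S.~Stella, \emph{Dominance regions for rank two cluster algebras},
arXiv:2206.04778.

\bibitem[Yur20]{Yur20} T.~Yurikusa, \emph{Density of $g$-vector cones from triangulated
surfaces}, arXiv:1904.12479.

\bibitem[Yur21]{Yur21} T.~Yurikusa, \emph{Acyclic cluster algebras with dense $g$-vector fans},
arXiv:2107.13482.

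\bibitem[Yur24]{Yur24} T.~Yurikusa, \emph{Denseness of $g$-vector cones from weighted orbifolds},
Ann. Represent. Theory 1 (2024).

\bibitem[Yur26]{Yur26} T.~Yurikusa, \emph{Cluster algebras and Jacobian algebras with dense
$g$-fans}, arXiv:2612.24232.

\end{thebibliography}
\end{document}
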